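\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cone}{\mathcal{C}}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Fiber cones with four generators]{Fiber Cones of Monomial Ideals with Four Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The fiber cone of an ideal is a graded ring recording the minimal generators
  of all of its powers.  For a monomial ideal of height two in $K[x,y]$, it is a
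  hypersurface ring if the ideal has three generators, and it can have depth
  zero if the ideal has five.  Work of Herzog, Qureshi, Saem, and Zhu leaves
  open whether four generators force the depth to be positive.  We show that
  they do not, over any field.  Further results include four-generated ideals
  whose fiber cones have arbitrarily large socle; a proof that exactly one of
  the eight generic shapes for the exponent vectors forces positive depth, while
  depth zero has positive density in each of the other seven; and examples
  showing that having at most three defining equations is neither necessary nor
  sufficient for the fiber cone to be Cohen-Macaulay.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the powers of a monomial ideal in two variables.  The reader
needs only the basic properties of depth and dimension for graded rings, for
which we recommend~\cite{BH}.  All of the calculations can be checked by hand.

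Let $K$ be a field, let $\m=(x,y)\subset K[x,y]$, and let $I$ be a monomial
ideal of height two.  A product of $k$ generators of $I$ may or may not be a
minimal generator of $I^k$.  The {\em fiber cone},
\[
F(I)=\bigoplus_{k\geq0}I^k/\m I^k,
\]
keeps track of which products are.  It is a standard graded $K$-algebra of
dimension two whose Hilbert function is $\mu(I^k)$, the number of minimal
generators of $I^k$.  Its depth is zero exactly when some power of $I$ has a
minimal monomial generator whose product with every generator of $I$ is
redundant in the next power.

If $I$ has many generators, the fiber cone can behave badly.  Eliahou, Herzog,
and Saem~\cite{EHS} found ideals with $\mu(I)$ arbitrarily large and
$\mu(I^2)=9$.  Five generators already suffice for depth zero: for the ideal
$(x^8,x^6y^2,x^5y^4,x^2y^6,y^8)$, the class of $x^5y^4$ lies in the socle.  At
the other extreme, Herzog and Zhu~\cite{HZ} prove that $F(I)$ is a hypersurface
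ring, hence Cohen-Macaulay, when $\mu(I)=3$.

The remaining case, $\mu(I)=4$, is studied by Herzog, Qureshi, and
Saem~\cite{HQS} and by Herzog and Zhu~\cite{HZ}.  These two papers are the
closest earlier work.  Write $F(I)=K[z_1,\dots,z_4]/J$.  For special classes of
four-generated ideals, including the symmetric ideals $(x^c,x^by^a,x^ay^b,y^c)$,
they establish the following statements:
\begin{enumerate}
  \item[(A)] $\depth F(I)>0$;
  \item[(B)] $F(I)$ is Cohen-Macaulay if and only if $\mu(J)\leq3$.
\end{enumerate}
Both statements also hold when the four exponent vectors are collinear.  In that
case $J$ is a prime lattice ideal of codimension two, and (B) is part of the
structure theory of such ideals (cf.~\cite{PS}).  Whether (A) and (B) hold for
all four-generated ideals is left open in~\cite{HZ}, and we know of no later
answer.  We show that (A) fails, and that both implications in (B) fail.  For
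instance, the fiber cone of
\[
(x^{30},\;x^{18}y^{7},\;x^{13}y^{10},\;y^{18})
\]
has depth zero.

Here is an outline of the paper.  Section~\ref{sec:moves} translates questions
about $F(I)$ into questions about moves on configurations of chips.  This is the
usual way to describe the normal basis of a lattice ideal: see~\cite{SWZ}, and
see~\cite{PPW} for a formulation in terms of legal firings.  The difference here
is that moves are governed by a partial order.  A sum of two moves is again a
move, but a nonzero difference of two moves need not be a move in either
direction.

Section~\ref{sec:zero} contains the counterexamples to (A).  By
Theorem~\ref{thm:small} and the result of~\cite{HZ} for three generators, four
is the least number of generators for which depth zero occurs.
Theorem~\ref{thm:socle} shows that, with four generators, there is no bound on
the dimension of the socle.

Section~\ref{sec:shapes} determines how much of (A) survives.  Four exponent
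vectors in general position have one of eight shapes.  By
Theorem~\ref{thm:concave}, the concave shape forces positive depth.  By
Theorem~\ref{thm:density}, each of the other seven contains a positive
proportion of ideals whose fiber cones have depth zero.

Section~\ref{sec:cm} deals with (B).  We give Cohen-Macaulay fiber cones with
arbitrarily many defining equations, and a fiber cone with three defining
equations that is not Cohen-Macaulay.

\section{Moves}\label{sec:moves}
From now on, $I$ is minimally generated by the monomials $u_i=x^{a_i}y^{b_i}$
for $i=1,\dots,4$, where
\begin{equation}\label{eqn:order}
  a_1>a_2>a_3>a_4=0,\qquad 0=b_1<b_2<b_3<b_4.
\end{equation}
Let $R=K[z_1,\dots,z_4]$.  Sending $z_i$ to the class of $u_i$ in $I/\m I$
defines a surjection $R\to F(I)$.  Its kernel, $J$, is the {\em defining ideal}
of the fiber cone.

\begin{notation}
  Let $P_i=(a_i,b_i)$, and let $e_1,\dots,e_4$ be the standard basis of $\Z^4$.
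  For $v\in\Z^4$, put $\deg(v)=\sum_iv_i$ and
  \[
  P(v)=(X(v),Y(v)):=\textstyle\sum_iv_iP_i.
  \]
  Vectors are compared componentwise.  For $c\in\N^4$, we write
  $z^c=\prod_iz_i^{c_i}$ and $u^c=\prod_iu_i^{c_i}=x^{X(c)}y^{Y(c)}$.
\end{notation}

\begin{definition}
  A {\em configuration} is an element of $\N^4$.  A {\em move} is a vector
  $v\in\Z^4$ such that
  \[
  \deg(v)=0,\qquad P(v)\leq0,\qquad P(v)\neq0.
  \]
  The move $v$ is {\em legal} for the configuration $c$ if $c+v\geq0$.  A
  configuration is {\em stable} if it has no legal move, and {\em unstable}
  otherwise.  A stable configuration $c$ is {\em maximal} if $c+e_i$ is unstable
  for every $i$.
\end{definition}

One may think of $c$ as placing $c_i$ chips on the point $P_i$.  A move
rearranges the chips so that their center of mass travels down, to the left, or
both.  Note that the sum of two moves is a move.

\begin{prop}\label{prop:dictionary}\
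  \begin{enumerate}
    \item\label{dict1} The image of $z^c$ in $F(I)$ is nonzero if and only if
      $c$ is stable.
    \item\label{dict2} The socle of $F(I)$ is spanned by the images of the $z^c$
      with $c$ maximal.  In particular, $\depth F(I)=0$ if and only if there is
      a maximal configuration.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $k=\deg(c)$.  The monomial $u^c$ lies in $\m I^k$ if and only if it is
  properly divisible by $u^d$ for some configuration $d$ of degree $k$.  This
  says exactly that $d-c$ is a move, which proves (\ref{dict1}).

  The ring $F(I)$ is graded by $\Z^3$, with $z^c$ in degree $(\deg(c),P(c))$.
  Each nonzero homogeneous component is spanned by the image of a single
  monomial.  The socle is homogeneous for this grading, so it is spanned by the
  nonzero monomials that are killed by all of the $z_i$.  Part~(\ref{dict2}) now
  follows from part~(\ref{dict1}).
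\end{proof}

\begin{remark}
  The notion of a maximal configuration does not involve $K$.  All of the
  results below hold over every field.
\end{remark}

\section{Depth zero}\label{sec:zero}

\subsection{Two examples}
The following ideals share their $y$-exponents, so they can be treated together.
Both will be needed in \S\ref{sec:shapes}.

\begin{thm}\label{thm:small}
  The fiber cones of the ideals
  \[
  I'=(x^{30},x^{18}y^{7},x^{13}y^{10},y^{18})
  \quad\text{and}\quad
  I''=(x^{44},x^{26}y^{7},x^{19}y^{10},y^{18})
  \]
  have depth zero.
\end{thm}
\begin{proof}
  We show that $c=(2,1,0,2)$ is maximal for both ideals.  We have $\deg(c)=5$
  and $Y(c)=43$.  To see that $c$ is stable, it suffices to show that
  $X(d)>X(c)$ for every configuration $d\neq c$ satisfying
  \begin{equation}\label{eqn:knapsack}
    \deg(d)=5,\qquad Y(d)=7d_2+10d_3+18d_4\leq43.
  \end{equation}
  There are nine possibilities for the pair $(d_3,d_4)$.  Once this pair is
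  fixed, $X(d)$ is a strictly decreasing function of $d_2$, since $a_1>a_2$.
  Taking $d_2$ as large as (\ref{eqn:knapsack}) allows gives the following
  values:
  \[
  \begin{array}{c|cc}
    d&X(d)\text{ for }I'&X(d)\text{ for }I''\\\hline
    (0,5,0,0)&90&130\\
    (0,4,1,0)&85&123\\
    (0,3,2,0)&80&116\\
    (1,1,3,0)&87&127\\
    (1,0,4,0)&82&120\\
    (1,3,0,1)&84&122\\
    (1,2,1,1)&79&115\\
    (2,0,2,1)&86&126\\
    (2,1,0,2)&78&114
  \end{array}
  \]
  For each ideal, the minimum occurs only at $c$.  Hence, $c$ is stable.

  The next table lists, for each $i$, a configuration $d$ of degree $6$ such
  that $d-(c+e_i)$ is a move:
  \[
  \begin{array}{c|c|cc|cc}
    &&\multicolumn{2}{c|}{I'}&\multicolumn{2}{c}{I''}\\
    i&d&P(c+e_i)&P(d)&P(c+e_i)&P(d)\\\hline
    1&(0,6,0,0)&(108,43)&(108,42)&(158,43)&(156,42)\\
    2&(1,0,5,0)&(96,50)&(95,50)&(140,50)&(139,50)\\
    3&(0,5,0,1)&(91,53)&(90,53)&(133,53)&(130,53)\\
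    4&(0,0,6,0)&(78,61)&(78,60)&(114,61)&(114,60)
  \end{array}
  \]
  Thus, $c$ is maximal, and Proposition~\ref{prop:dictionary} applies.
\end{proof}

\subsection{Large socles}
In the next family, three of the generators have the same degree, and the degree
of the fourth is larger by one.

\begin{thm}\label{thm:socle}
  Let $s\geq1$, let $n=15s-2$, and let
  \[
  I_s=(x^{8n+1},\;x^{5n+1}y^{3n},\;x^{n+2}y^{7n},\;y^{8n+1}).
  \]
  Then the socle of $F(I_s)$ has dimension at least $8s-4$ over $K$.
\end{thm}
\begin{proof}
  Put $N=40s-5$, so that $3N=8n+1$.  For $v\in\Z^4$ of degree zero, let
  $\theta(v)=3v_2+7v_3+8v_4$.  Then
  \[
  Y(v)=n\,\theta(v)+v_4\qquad\text{and}\qquad X(v)+Y(v)=v_3.
  \]
  It follows that $v$ is a move if and only if
  \begin{equation}\label{eqn:move}
    v_3<0\qquad\text{and}\qquad v_3\leq n\,\theta(v)+v_4\leq0.
  \end{equation}
  We claim that the configurations
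  \[
  c^{(j)}=(3,\;N-5j-1,\;j,\;0),\qquad 3\leq j\leq 8s-2,
  \]
  are maximal.  There are $8s-4$ of them, and their degrees are distinct, so the
  theorem will follow from Proposition~\ref{prop:dictionary}.

  Suppose that $v$ is a legal move for $c^{(j)}$, and let $t=-v_3$.  Then
  $1\leq t\leq j$ and $v_4\geq0$, so $\theta(v)\leq0$ by (\ref{eqn:move}).  If
  $\theta(v)=0$, then (\ref{eqn:move}) gives $v_4=0$, whence $3v_2=7t$.  In that
  case $t\geq3$ and $v_1=t-v_2=-4t/3\leq-4$, so $v$ is not legal.  If
  $\theta(v)\leq-1$, then (\ref{eqn:move}) gives $v_4\geq n-t$, and
  \[
  3v_2=\theta(v)+7t-8v_4\leq15t-(8n+1)=15t-3N.
  \]
  In that case $v_2\leq5j-N$, and again $v$ is not legal.  Hence, $c^{(j)}$ is
  stable.

  Now consider the following vectors of degree zero:
  \begin{align*}
    p&=(-4,\;7,\;-3,\;0),\\
    q&=(-3,\;5,\;-1,\;-1),\\
    r^{(t)}&=(N-n-3t,\;5t-N,\;-t,\;n-t),\qquad 1\leq t\leq 8s-1.
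  \end{align*}
  We have $\theta(p)=\theta(q)=0$ and $\theta(r^{(t)})=8n-3N=-1$.  So all of
  them satisfy~(\ref{eqn:move}).  Further, the first entry of $r^{(t)}$ is at
  least $s$, and the last is at least $7s-1$.  Therefore, the moves $p$,
  $r^{(j)}$, $r^{(j+1)}$, and $q$ are legal for $c^{(j)}+e_1$, $c^{(j)}+e_2$,
  $c^{(j)}+e_3$, and $c^{(j)}+e_4$, respectively.
\end{proof}

\section{Shapes}\label{sec:shapes}
We now ask what the relative position of the points $P_1,\dots,P_4$ says about
the depth.  For $i<j<k$, let
\[
D_{ijk}=(b_j-b_i)(a_i-a_k)-(b_k-b_i)(a_i-a_j).
\]
This determinant is positive if $P_j$ lies above the segment $P_iP_k$, and it is
negative if $P_j$ lies below.

\begin{definition}
  The {\em shape} of $I$ is the sequence of signs of
  $(D_{123},D_{124},D_{134},D_{234})$.  The shape is {\em generic} if none of
  the four signs is zero.
\end{definition}

\begin{example}\label{example:shapes}
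  For the ideals of \S\ref{sec:zero}, the determinants are as follows:
  \[
  \begin{array}{c|cccc}
    &D_{123}&D_{124}&D_{134}&D_{234}\\\hline
    I'&-1&-6&-6&-1\\
    I''&-5&-16&-10&1\\
    I_s&-3n&0&8n+1&5n+1
  \end{array}
  \]
\end{example}

For $i<j$, let $\sigma_{ij}=(b_j-b_i)/(a_i-a_j)$, a positive number.  If
$i<j<k$, then $\sigma_{ik}$ is an average of $\sigma_{ij}$ and $\sigma_{jk}$
with positive weights.  So each of the differences
\begin{equation}\label{eqn:slopes}
  \sigma_{ij}-\sigma_{ik},\qquad\sigma_{ij}-\sigma_{jk},\qquad
  \sigma_{ik}-\sigma_{jk}
\end{equation}
has the sign of $D_{ijk}$.  Interchanging $x$ and $y$ reverses the order of the
generators and inverts the $\sigma_{ij}$.  Hence, it reverses the shape.

The next lemma is well-known in discrete geometry (cf.~\cite{FW}).  We include
the short proof.

\begin{lemma}\label{lemma:shapes}
  A generic shape has at most one change of sign.  Thus, it is one of
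  \[
  (+,+,+,+),\quad(-,+,+,+),\quad(-,-,+,+),\quad(-,-,-,+),\quad(-,-,-,-),
  \]
  or it is the reversal of one of the middle three.
\end{lemma}
\begin{proof}
  Compare (\ref{eqn:slopes}) with the identities
  \begin{align*}
    (\sigma_{12}-\sigma_{13})+(\sigma_{13}-\sigma_{14})&=\sigma_{12}-\sigma_{14},\\
    (\sigma_{14}-\sigma_{24})+(\sigma_{24}-\sigma_{34})&=\sigma_{14}-\sigma_{34},\\
    (\sigma_{12}-\sigma_{23})+(\sigma_{23}-\sigma_{24})&=\sigma_{12}-\sigma_{24}.
  \end{align*}
  By the first, the first three signs cannot alternate.  By the second, the last
  three cannot alternate.  The only other sequences with two or more changes of
  sign are $(+,-,-,+)$ and $(-,+,+,-)$, and the third identity excludes these.
\end{proof}

\subsection{The concave case}

\begin{thm}\label{thm:concave}
  If $D_{123}\geq0$ and $D_{234}\geq0$, then $\depth F(I)>0$.
\end{thm}
\begin{proof}
  Let $\sigma=\sigma_{23}$ and $\lambda_i=\sigma a_i+b_i$.  Then
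  $\lambda_2=\lambda_3$, and the hypothesis says that
  \[
  \lambda_2-\lambda_1=(a_1-a_2)(\sigma_{12}-\sigma)\geq0,\qquad
  \lambda_3-\lambda_4=(a_3-a_4)(\sigma-\sigma_{34})\geq0.
  \]
  For any move $v$, using $\deg(v)=0$, we get
  \[
  0>\sigma X(v)+Y(v)=-v_1(\lambda_2-\lambda_1)-v_4(\lambda_3-\lambda_4).
  \]
  So every move has a positive first entry or a positive last entry.

  Suppose that $c$ is a maximal configuration.  Let $v$ be a legal move for
  $c+e_1$, and let $w$ be a legal move for $c+e_4$.  Neither is legal for $c$,
  so $v_1=-c_1-1$ and $w_4=-c_4-1$.  By the previous paragraph, $v_4>0$ and
  $w_1>0$.  Next, we have
  \begin{align*}
    0&\geq Y(v)=v_1(b_1-b_3)+v_2(b_2-b_3)+v_4(b_4-b_3),\\
    0&\geq X(w)=w_1(a_1-a_2)+w_3(a_3-a_2)+w_4(a_4-a_2).
  \end{align*}
  In each line, the first and last terms are positive.  Hence, $v_2>0$ and
  $w_3>0$.

  We conclude that $c+v+w\geq0$.  Indeed, its first entry is $w_1-1$ and its
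  last is $v_4-1$, while its second exceeds $c_2+w_2\geq0$ and its third exceeds
  $c_3+v_3\geq0$.  Thus, $v+w$ is a legal move for $c$, contradicting stability.
  The result follows from Proposition~\ref{prop:dictionary}.
\end{proof}

\subsection{The other shapes}
Let $\cone\subset\R^6$ be the open cone of real tuples
$(a_1,a_2,a_3,b_2,b_3,b_4)$ satisfying (\ref{eqn:order}).  We regard an element
of $\cone$ as a quadruple $P=(P_1,\dots,P_4)$ of points in the plane.  The
integer points of $\cone$ correspond bijectively to our ideals.  The definitions
of moves, maximal configurations, and shape make sense for every $P\in\cone$.
They are unaffected by translating the four points or by scaling them by a
positive constant.

\begin{lemma}\label{lemma:open}
  Suppose that $P\in\cone$ has a maximal configuration.  Then there exists
  $Q\in\cone$, of the same shape as $P$, such that every element of some
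  neighborhood of $Q$ has a maximal configuration.
\end{lemma}
\begin{proof}
  Let $c$ be maximal for $P$, let $k=\deg(c)$, and let $A$ be the set of
  configurations $c'$ of degree $k$ with $P(c')=P(c)$.  For each $i$, choose a
  configuration $d^{(i)}$ such that $d^{(i)}-c-e_i$ is a move for $P$.  Consider
  the following conditions on $Q\in\cone$:
  \begin{enumerate}
    \item[(i)] for each $c'\in A$ and each configuration $d\notin A$ of degree
      $k$, some entry of $Q(d-c')$ is positive;
    \item[(ii)] for each $c'\in A$ and each $i$, both entries of
      $Q(d^{(i)}-c'-e_i)$ are negative.
  \end{enumerate}
  These are finitely many open conditions.  Suppose they hold, and choose
  $c'\in A$ so that $Q(c')$ is a minimal element of $Q(A)$.  Then $c'$ is stable
  for $Q$ by (i), and it is maximal by (ii).

  It remains to find one $Q$ of the right shape satisfying (i) and (ii).  Apply
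  the linear mapping
  \[
  (a,b)\mapsto(a+\varepsilon b,\;b+\varepsilon a)
  \]
  to the points $P_i$, translate so that $a_4=b_1=0$ again, and call the result
  $Q$.  For small $\varepsilon>0$, we have $Q\in\cone$.  Since $c$ is stable,
  $P$ satisfies (i), and hence so does $Q$ for small $\varepsilon$.  The linear
  mapping sends each nonzero nonpositive vector to a vector with two negative
  entries, which gives (ii).  Finally, it multiplies each $D_{ijk}$ by
  $1-\varepsilon^2>0$.
\end{proof}

There are $\binom{T}{3}^2$ ideals satisfying (\ref{eqn:order}) with all
exponents at most $T$.  So the second part of the following theorem accounts for
a positive proportion of them.

\begin{thm}\label{thm:density}
  Let $\Sigma$ be one of the eight sequences in Lemma~\ref{lemma:shapes}.
  \begin{enumerate}
    \item If $\Sigma=(+,+,+,+)$, then $\depth F(I)>0$ for every $I$ of shape
      $\Sigma$.
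    \item Otherwise, there exists $\rho>0$ with the following property.  For all
      large $T$, there are at least $\rho T^6$ ideals $I$ of shape $\Sigma$,
      with all exponents at most $T$, such that $\depth F(I)=0$.
  \end{enumerate}
\end{thm}
\begin{proof}
  The first part is contained in Theorem~\ref{thm:concave}.  For the second, we
  first find a nonempty open set $U\subset\cone$ whose elements have shape
  $\Sigma$ and have maximal configurations.

  By Theorem~\ref{thm:small} and Example~\ref{example:shapes}, applying
  Lemma~\ref{lemma:open} to $I'$ and $I''$ gives such sets for $(-,-,-,-)$ and
  $(-,-,-,+)$.  Applying it to the ideal $I_1$ of Theorem~\ref{thm:socle} gives
  a point $Q$ of shape $(-,0,+,+)$.  Since
  $\partial D_{124}/\partial b_2=a_1\neq0$, the determinant $D_{124}$ takes both
  signs in every neighborhood of $Q$.  This gives such sets for $(-,-,+,+)$ and
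  $(-,+,+,+)$.  The remaining three shapes are obtained by interchanging $x$
  and~$y$.

  After scaling, we may assume that $U$ contains an open ball $B\subset(0,1)^6$.
  For some $\rho>0$ and all large $T$, the ball $TB$ contains at least
  $\rho T^6$ integer points.  Each of these defines an ideal of shape $\Sigma$
  having a maximal configuration.  Now apply Proposition~\ref{prop:dictionary}.
\end{proof}

\section{The Cohen-Macaulay property}\label{sec:cm}
Having dealt with statement (A), we turn to (B).  Here we need to know the whole
defining ideal, and we use the following test.

\begin{lemma}\label{lemma:test}
  Let $J_0\subseteq J$ be an ideal, and let $\mathcal{B}$ be a set of
  configurations such that $\{z^c:c\in\mathcal{B}\}$ spans $R/J_0$ over $K$.
  Suppose that $P(c)$ and $P(c')$ are incomparable whenever $c$ and $c'$ are
  distinct elements of $\mathcal{B}$ of the same degree.  Then $J=J_0$, and
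  $\{z^c:c\in\mathcal{B}\}$ is a basis for $F(I)$.
\end{lemma}
\begin{proof}
  The given monomials span $F(I)$.  So each minimal monomial generator of $I^k$
  has the form $u^c$ for some $c\in\mathcal{B}$ of degree $k$.  By hypothesis,
  none of these $u^c$ divides another.  Hence, they are distinct, and all of
  them are minimal generators.  It follows that the surjection $R/J_0\to F(I)$
  takes a spanning set to a linearly independent set.
\end{proof}

\begin{thm}\label{thm:many equations}
  Let $n\geq2$, and let
  \[
  I=(x^{n^2},\;x^{n^2-n+1}y^{n},\;x^{n^2-n}y^{n+1},\;y^{n^2}).
  \]
  Then $J=(z_2,z_3)^n$.  In particular, $F(I)$ is Cohen-Macaulay and
  $\mu(J)=n+1$.
\end{thm}
\begin{proof}
  Let $J_0=(z_2,z_3)^n$.  For $0\leq i\leq n$, we have
  $u_2^iu_3^{n-i}=x^iy^{n-i}u_1^{n-1}u_4$, so $J_0\subseteq J$.  Let
  $\mathcal{B}=\{c\in\N^4:c_2+c_3<n\}$.  For $c\in\mathcal{B}$ of degree $k$,
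  put $\ell(c)=c_2+c_3+nc_4$.  Then
  \[
  X(c)=n^2k-n\,\ell(c)+c_2,\qquad Y(c)=n\,\ell(c)+c_3.
  \]
  Let $c'$ be another element of $\mathcal{B}$ of degree $k$, and assume
  $\ell(c)\leq\ell(c')$.  If $\ell(c)<\ell(c')$, then $X(c)>X(c')$ and
  $Y(c)<Y(c')$, because $c_2'<n$ and $c_3<n$.  If $\ell(c)=\ell(c')$, then
  $c_4=c_4'$ and $c_2+c_3=c_2'+c_3'$, so $P(c)-P(c')$ is a nonzero multiple of
  $(1,-1)$.  Thus, $J=J_0$ by Lemma~\ref{lemma:test}.  The ring $R/J_0$ is a
  finitely generated free $K[z_1,z_4]$-module, so it is Cohen-Macaulay.
\end{proof}

\begin{thm}\label{thm:three equations}
  Let $I=(x^{17},x^8y^4,x^2y^7,y^8)$.  Then
  \[
  J=(z_1z_4,\;z_1^2z_3^3,\;z_3^4-z_2z_4^3),
  \]
  and $\depth F(I)=1$.  In particular, $F(I)$ is not Cohen-Macaulay.
\end{thm}
\begin{proof}
  Let $J_0$ be the displayed ideal.  It is contained in $J$ since
  \[
  u_1u_4=x\,u_2^2,\qquad u_1^2u_3^3=y\,u_2^5,\qquad u_3^4=u_2u_4^3.
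  \]
  The ring $R/J_0$ is spanned by the monomials divisible by none of $z_1z_4$,
  $z_1^2z_3^3$, and $z_3^4$.  Let $\mathcal{B}$ be the set of their exponent
  vectors.  For $c\in\mathcal{B}$ of degree $k$,
  \[
  Y(c)=4k+3c_3+4(c_4-c_1),\qquad X(c)=16k-2Y(c)+c_1.
  \]
  Since $0\leq c_3\leq3$ and $c_1c_4=0$, the numbers $k$ and $Y(c)$ determine
  $c$, and
  \begin{equation}\label{eqn:c1}
    4c_1=\max\{0,\;4k+3c_3-Y(c)\}.
  \end{equation}

  Let $c$ and $c'$ be distinct elements of $\mathcal{B}$ of degree $k$, labeled
  so that $\delta:=Y(c')-Y(c)\geq1$.  Suppose that $X(c')\geq X(c)$, that is,
  $c_1'-c_1\geq2\delta$.  Then $c_1'\geq2$, and (\ref{eqn:c1}) gives
  \[
  8\delta\leq4(c_1'-c_1)\leq3(c_3'-c_3)-\delta.
  \]
  This forces $c_3'=3$, so $z_1^2z_3^3$ divides $z^{c'}$, a contradiction.
  Hence, $P(c)$ and $P(c')$ are incomparable, and Lemma~\ref{lemma:test} shows
  that $J=J_0$.

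  The resulting monomial basis of $F(I)$ is closed under multiplication by
  $z_2$.  So $z_2$ is a nonzerodivisor, and the depth is at least one.  On the
  other hand, the basis element $z_1z_3^3$ is killed by $z_1$ and $z_4$, and
  also by $z_3$, since $z_1z_3^4=z_1z_2z_4^3=0$ in $F(I)$.  Therefore,
  $(z_1,z_3,z_4)$ is an associated prime, and the depth is at most one
  by~\cite[Proposition~1.2.13]{BH}.
\end{proof}

When $F(I)$ has positive depth, the sequence $\mu(I^k)$ is strictly increasing.
Theorem~\ref{thm:small} shows that this argument is not always available for four
generators, but it does not decide whether the conclusion still holds.

\begin{question}
  Is $\mu(I^{k+1})>\mu(I^k)$ for all $k$ and for every monomial ideal
  $I\subset K[x,y]$ with four minimal generators?
\end{question}

\begin{thebibliography}{9}

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised ed., Cambridge
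Studies in Advanced Mathematics, vol.~39, Cambridge University Press, 1998.

\bibitem{EHS}
S.~Eliahou, J.~Herzog, and M.~Mohammadi Saem, \emph{Monomial ideals with tiny
squares}, J. Algebra \textbf{514} (2018), 99--112.

\bibitem{FW}
S.~Felsner and H.~Weil, \emph{Sweeps, arrangements and signotopes}, Discrete
Appl. Math. \textbf{109} (2001), 67--94.

\bibitem{HQS}
J.~Herzog, A.~A. Qureshi, and M.~Mohammadi Saem, \emph{The fiber cone of a
monomial ideal in two variables}, J. Symbolic Comput. \textbf{94} (2019),
52--69.

\bibitem{HZ}
J.~Herzog and G.~Zhu, \emph{On the fiber cone of monomial ideals}, Arch. Math.
(Basel) \textbf{113} (2019), 469--481.

\bibitem{PS}
I.~Peeva and B.~Sturmfels, \emph{Syzygies of codimension 2 lattice ideals},
Math. Z. \textbf{229} (1998), 163--194.

\bibitem{PPW}
D.~Perkinson, J.~Perlman, and J.~Wilmes, \emph{Primer for the algebraic geometry
of sandpiles}, arXiv:1112.6163.

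\bibitem{SWZ}
B.~Sturmfels, R.~Weismantel, and G.~M. Ziegler, \emph{Gr\"obner bases of
lattices, corner polyhedra, and integer programming}, Beitr\"age Algebra Geom.
\textbf{36} (1995), 281--298.

\end{thebibliography}

\end{document}
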